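\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
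\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\hT}{\widehat T}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Coverings of Hecke graphs in arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashyap and Zveryk proved that forgetting part of a regular level structure gives a covering of Hecke graphs far in the cusp of $\mathrm{Bun}_G$, and they bounded its monodromy. For every split reductive group and every ramification, we give a necessary and sufficient condition for this map to be a covering, compute the monodromy exactly, and find the optimal depth at which the covering begins. If the retained level includes a trivialization, we extend the covering property to the whole graph outside neighborhoods of finitely many walls. For $\PGL_2$, we deduce the dimension of every generalized Hecke eigenspace, with any ramification at the Hecke point and with no excluded eigenvalues.
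\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth projective geometrically connected curve $X$ of genus $g_X$ over $k=\FF_q$, and a split connected reductive group $G$ over $k$. A Hecke operator at a closed point $x$ is recorded by its Hecke graph \cite{Lor13,Alv19}. This graph has a vertex for each $G$-bundle with level structure and an arrow for each modification at $x$ of a prescribed type $\mu$. Forgetting the level structure at points other than $x$ maps one Hecke graph onto another. Where this map is a covering with known monodromy, the larger graph is controlled by the smaller one.

Kashyap and Zveryk studied this map far in the Harder--Narasimhan cusp, first for principal level \cite{KZ26a} and then for levels given by subgroups of $G$ \cite{KZ26b}. Their main theorem \cite[Theorem 1.2]{KZ26b} says that the map is a covering when the retained ramification is \emph{regular}. Under a second regularity assumption, it gives an upper bound for the monodromy. They also exhibit a non-regular example which is not a covering.

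Here we remove both assumptions. We show that the cusp is a disjoint union of truncated quotients of a single local graph attached to $x$, and we determine the connected components of that graph. This yields an exact criterion and the exact monodromy, in a range which cannot be enlarged in general.

\subsection{Main results}

Let $D=\sum d_y[y]=D_1+D_2$, where $D_1,D_2$ are effective with disjoint supports and $x\notin\supp D_1$. Put $D'=D-d_x[x]$, $D_2'=D_2-d_x[x]$ and $r=\deg x$. Choose arbitrary subgroups $H^y\subset G(\cO_y/\pi_y^{d_y})$, with preimages $K_y\subset G(\cO_y)$. We study the map of Hecke graphs
\[
p:\Gamma_D\longrightarrow\Gamma_{D_2}
\]
which forgets the level at $D_1$.

Let $B=TU$ be a Borel subgroup. For a family $n=(n_\alpha)$ of nonnegative integers indexed by the simple roots, let $\Gamma_D^{>n}$ consist of the bundles whose Harder--Narasimhan reduction is to $B$ and whose root line bundles satisfy $\deg\cL_\alpha>n_\alpha$. The position of the level structure relative to this reduction is given by an element $\tau=(\tau_y)\in\prod_yG(\cO_y)$, which we call a \emph{type} of the vertex. Following \cite{KZ26b}, for a divisor $E$ put
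\[
T_E(\tau)=\{s\in T(k): s\tau_y\in U(\cO_y)\tau_yK_y\text{ for all }y\in\supp E\}.
\]
Regularity at $E$ means that this group is independent of $\tau$. With $W$ the Weyl group, set
\begin{equation}\label{eq:depth}
m_\alpha=\max_{\sigma\in W}\langle\alpha,\sigma\mu\rangle,\qquad
n^0_\alpha=\max\bigl(2g_X-2+\deg D,\ \lfloor m_\alpha r/2\rfloor\bigr).
\end{equation}

To simplify the statements, assume in this introduction that $\mu$ is non-central in every simple factor of $G$. Theorem \ref{t:main} treats every $\mu$. Let $J\subset G(\cO_x)$ be the image of the $\cO_x$-points of the simply connected cover of the derived group, and put $T^+=T(k)\cap JK_x$.

\begin{theorem}\label{t:intro}
Take any ramification, let $n_\alpha\ge n_\alpha^0$ for all $\alpha$, and consider $p:\Gamma_D^{>n}\to\Gamma_{D_2}^{>n}$.
\begin{enumerate}[label=(\roman*)]
\item The map $p$ is a covering if and only if the index $[T_{D_2}(\tau):T_D(\tau)]$ does not depend on the component $\tau_x$ of $\tau$.
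\item Let $v$ be a sufficiently deep vertex of type $\tau$. The vertices in the fiber of $v$ that lie in the connected component of $v$ form a torsor under
\[
M(\tau)=\frac{T_{D_2'}(\tau)\cap T^+}{\bigl(T_{D'}(\tau)\cap T^+\bigr)\,T_{D_2}(\tau)}.
\]
\item The map $p$ is a disjoint covering if and only if $M(\tau)=1$ for all $\tau$.
\end{enumerate}
\end{theorem}

Regularity at $D_2$ implies the condition in (i), and $M(\tau)$ is a subquotient of $T_{D_2'}(\tau)/T_{D_2}(\tau)$. So this contains \cite[Theorem 1.2]{KZ26b}. There are non-regular coverings, and the earlier bound on the monodromy is not attained in general (Examples \ref{ex:mirabolic} and \ref{ex:principal}). If $K_x$ is parahoric, the covering is disjoint whatever the ramification elsewhere.

The theorem of \cite{KZ26b} is proved for $\deg\cL_\alpha>2g_X-2+2\deg D+m_\alpha r$. The smaller depth \eqref{eq:depth} is optimal for each simple root separately (Theorem \ref{t:sharp}).

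\begin{theorem}
Let $G$ be adjoint or a general linear group, and let $D_1\ne0$. If $n_\alpha<n_\alpha^0$ for one simple root $\alpha$, then there is a ramification over $D$, regular at $D_2$ and $D_2'$, for which $\Gamma_D^{>n}\to\Gamma_{D_2}^{>n}$ is not a covering.
\end{theorem}

Thus the covering theorem is false on the whole graph. However, if some principal level is retained, the branching is confined to neighborhoods of walls (Theorem \ref{t:walls}). Call a $B$-reduction \emph{reduced} if $\deg\cL_\alpha\ge-2g_X$ for all simple $\alpha$. Every $G$-bundle has one \cite{Har69}.

\begin{theorem}
Suppose that the level structure at $D_2$ includes a trivialization over a divisor $0<D_0\le D_2$. There is an explicit constant $c$, independent of $D$ and of the ramification, such that $p:\Gamma_D\to\Gamma_{D_2}$ is unbranched at every vertex having a reduced $B$-reduction with
\[
\deg\cL_\beta\notin[\deg D_0-c,\ \deg D+c]\qquad\text{for all positive roots }\beta.
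\]
\end{theorem}

For large $\deg D_0$, this applies to the semistable locus and to infinite parts of the cusps of all proper parabolic subgroups. We have not optimized $c$.

Our last result concerns the Hecke operator $\Phi$ on the space of all complex functions on $\Gamma_D$ (Theorem \ref{t:eigen}). Let $\cA_0$ be the subspace of cusp forms.

\begin{theorem}
Let $G=\PGL_2$, with any ramification. There is an explicit square matrix $A(z)$ over $\ZZ[z^{\pm1}]$, built from local data, with the following property for every $\lambda\in\CC$. If $\det(A(z)-\lambda)$ vanishes identically, then $\ker(\Phi-\lambda)$ is infinite-dimensional. Otherwise, let $\delta(\lambda)$ be the highest exponent of $z$ in this determinant. Then for all $l\ge1$,
\[
\dim\ker(\Phi-\lambda)^l=l\,r\,|\Pic^0(X)(k)|\,\delta(\lambda)+\dim\ker\bigl((\Phi-\lambda)^l|_{\cA_0}\bigr).
\]
\end{theorem}

Corollary \ref{c:explicit} evaluates $\delta(\lambda)$ for a class of levels containing all those of \cite[Theorem 1.5]{KZ26b}. That theorem gives bounds which are exact outside a finite set of eigenvalues. For unramified $x$ and generic $\lambda$, the formula goes back to Li \cite{Li79}, and cases over $\mathbb P^1$ were computed in \cite{AB24}.

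Several of our tools are classical. Describing a sufficiently deep cusp by horospheres is part of Harder's reduction theory \cite{Har69}. In the language of buildings, it appears in \cite{Ser80,BL22}, and \cite{ABS26} proves that a related map between quotients of a building is unramified on the cusps. Lemma \ref{l:generate} is a special case of a theorem of Tits on open subgroups \cite{Pra82}. Section \ref{s:pgl2} combines the index formula for Toeplitz operators with the constant term map, the latter in the form used in \cite[Section 1]{Xue20}. The groups $T_E(\tau)$ and the torus action on the fibers of $p$ are taken from \cite{KZ26b}.

\subsection*{Overview}
Section \ref{s:notation} sets up the notation and proves two counting lemmas. Section \ref{s:local} studies the local graph at $x$. Section \ref{s:cusp} describes the cusp and proves the three covering theorems. Section \ref{s:pgl2} computes the eigenspaces for $\PGL_2$.

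\section{Notation and coverings of graphs}\label{s:notation}

We keep the notation of the introduction, but now $\mu$ is any dominant coweight. We assume that $G$ is not a torus.
\begin{itemize}
\item $F$ is the function field of $X$, $\AA$ is its adele ring, $\cO=\prod_y\cO_y$, and $\pi=\pi_x$ is a uniformizer at $x$. The residue field at $y$ is $k_y$.
\item $R\supset R^+$ are the roots and the positive roots. For $\sigma\in W$, we choose a representative $\dot\sigma\in G(k)$. The number $m_\beta$ is defined by \eqref{eq:depth} for all $\beta\in R$.
\item For an effective divisor $E$ with ring of functions $\cO_E$, we put $K(E)=\ker(G(\cO)\to G(\cO_E))$.
\item If $E$ is a sum of some of the $d_y[y]$, then $K_E=\prod_{y\in\supp E}K_y\times\prod_{y\notin\supp E}G(\cO_y)$. It contains $K(D)$. We set $K_x=G(\cO_x)$ if $d_x=0$.
\item $\Omega_E=U(\cO)\backslash G(\cO)/K_E$ and $\Omega_x=\Omega_{d_x[x]}$. The group $T_E(\tau)$ is the stabilizer in $T(k)$ of the class of $\tau$ in the finite set $\Omega_E$. It depends only on $B(\cO)\tau K_E$.
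\item $\Delta=\pi^\mu\in T(F_x)$ and $K_x\Delta K_x=\bigsqcup_ih_iK_x$.
\item For $E\in\{D,D_2\}$, the graph $\Gamma_E$ has vertex set $G(F)\backslash G(\AA)/K_E$ and an edge $[g]\to[gh_i]$ for each $i$. Every edge into $[g]$ comes from a vertex $[gh^{-1}]$ with $h\in K_x\Delta K_x$.
\end{itemize}

We write $N(v,w)$ for the number of edges from $v$ to $w$. Subgraphs are always full. Components are defined without regard to orientation.

\begin{definition}
A map $f:Z'\to Z$ between the vertex sets of two graphs is {\bfseries unbranched} at $v\in Z'$ if for all $w\in Z$,
\begin{equation}\label{eq:cover}
\sum_{f(w')=w}N(v,w')=N(f(v),w),\qquad \sum_{f(w')=w}N(w',v)=N(w,f(v)).
\end{equation}
It is a {\bfseries covering} if it is surjective and unbranched everywhere. A covering is {\bfseries disjoint} if it maps each component isomorphically onto a component.
\end{definition}

This is the notion of covering used in \cite{KZ26b}. However parallel edges are matched to obtain a topological covering, the monodromy orbits are the intersections of the fibers with the components of $Z'$.

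If a finite group $Q$ acts on a graph $Z$, we define the graph $Q\backslash Z$ by $N(Qv,Qw)=\sum_{w'\in Qw}N(v,w')$. If $Q$ acts freely on the vertices, then $Z\to Q\backslash Z$ is a Galois covering with group $Q$.

\begin{lemma}\label{l:quotient}
The map $Z\to Q\backslash Z$ is a covering if and only if $|Qv|=|Qw|$ whenever $N(w,v)>0$. In any case, a component $C$ of $Z$ maps onto a component of $Q\backslash Z$, and the latter is the quotient of $C$ by its stabilizer.
\end{lemma}
\begin{proof}
The first identity in \eqref{eq:cover} holds by definition. Counting the edges from $Qw$ to $Qv$ in two ways gives
\[
|Qv|\sum_{w'\in Qw}N(w',v)=|Qw|\,N(Qw,Qv),
\]
which proves the criterion. Every neighbor of $Qv$ is the image of a neighbor of $v$, and an element of $Q$ which moves one vertex of $C$ into $C$ preserves $C$. This gives the last claim.
\end{proof}

The map $p$ is not a quotient by a group in general. To study it, define for $[g]\in\Gamma_D$
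\[
e([g])=\bigl[G(F)\cap gK_{D_2}g^{-1}:G(F)\cap gK_Dg^{-1}\bigr].
\]

\begin{lemma}\label{l:weights}
Let $v\in\Gamma_D$ and $w\in\Gamma_{D_2}$. For $f=p$, the first identity in \eqref{eq:cover} always holds. The second holds if and only if
\begin{equation}\label{eq:weights}
\sum_{p(w')=w}\bigl(e(w')-e(v)\bigr)N(w',v)=0.
\end{equation}
\end{lemma}
\begin{proof}
The first identity holds because both graphs are defined by the same $h_i$. Let $\kappa$ run over representatives of $K_{D_2}/K_D$ supported on $D_1$. They commute with the $h_i$. For any $g$, the vertices $[g\kappa]$ run over the fiber of $p[g]$, and each $w'$ in this fiber occurs $e(w')$ times, by the orbit--stabilizer formula. Take $g$ with $p[g]=w$, and count the pairs $(\kappa,i)$ with $[g\kappa h_i]=[gh_i\kappa]=v$. We get
\[
\sum_{p(w')=w}e(w')N(w',v)=e(v)N(w,p(v)).\qedhere
\]
\end{proof}

\section{The local graph at the Hecke point}\label{s:local}

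Let $Y$ be the graph with vertex set $U(F_x)\backslash G(F_x)/K_x$ and edges $g\to gh_i$. The torus $T(F_x)$ acts on $Y$ from the left. The Iwasawa decomposition and the equality $B(F_x)\cap G(\cO_x)=B(\cO_x)$ give a bijection
\begin{equation}\label{eq:Y}
X_*(T)\times\Omega_x\simeq Y,\qquad(\nu,\tau)\mapsto\pi^{-\nu}\tau.
\end{equation}
Translations of $\nu$ are automorphisms of $Y$, and $T(k)$ acts through the second factor.

The set $R_\mu=\{\beta\in R:m_\beta>0\}$ is the union of the irreducible components of $R$ on which $\mu$ is nonzero. Let $\widetilde G_\mu$ be the product of the corresponding simple factors of the simply connected cover of the derived group of $G$. Let $G^+\subset G(F_x)$ and $J\subset G(\cO_x)$ be the images of $\widetilde G_\mu(F_x)$ and $\widetilde G_\mu(\cO_x)$. They are normal subgroups, since $G$ acts on $\widetilde G_\mu$ by conjugation. The group $G^+$ is generated by the root groups $U_\beta(F_x)$ with $\beta\in R_\mu$.

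\begin{lemma}\label{l:generate}
The element $\Delta$ is central modulo $G^+$. The group $L$ generated by $K_x$ and $\Delta$ equals $\Delta^{\ZZ}G^+K_x$.
\end{lemma}
\begin{proof}
The first claim holds because $\Delta$ commutes with $T(F_x)$ and with $U_\beta(F_x)$ for $\beta\notin R_\mu$. It remains to show that $G^+\subset L$.

Put $\Sigma=\{\alpha\in R:\langle\alpha,\mu\rangle\ne0\}$. For $\alpha\in\Sigma$, the conjugates of the open subgroup $K_x\cap U_\alpha(F_x)$ by powers of $\Delta$ exhaust $U_\alpha(F_x)$. So $L$ contains $U_{\pm\alpha}(F_x)$, and therefore a representative of the reflection $\sigma_\alpha$.

The span of $\Sigma$ is stable under the reflections in roots of $\Sigma$. The other reflections fix $\mu$ and hence permute $\Sigma$. So this span is $W$-stable, and it equals the span of $R_\mu$. Given $\beta\in R_\mu\setminus\Sigma$, we can thus find $\alpha\in\Sigma$ not orthogonal to $\beta$. Then $\sigma_\alpha\beta\in\Sigma$, and conjugation by $\sigma_\alpha$ shows that $U_\beta(F_x)\subset L$.
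\end{proof}

\begin{proposition}\label{p:components}
If $(\nu,\tau)$ and $(\nu',\tau')$ lie in the same component of $Y$, then $\tau'\in U(\cO_x)\tau JK_x$. The converse holds if $\nu=\nu'$. More precisely, there is a constant $c_0$, depending only on $G,\mu,x,K_x$, such that the two vertices are then joined by a path all of whose vertices $(\nu'',\tau'')$ satisfy $r|\langle\alpha,\nu''-\nu\rangle|\le c_0$ for all simple $\alpha$.
\end{proposition}
\begin{proof}
The neighbors of the class of $g$ are the classes in $gK_x\Delta^{\pm1}K_x$. By Lemma \ref{l:generate}, the component of $(\nu,\tau)$ therefore consists of the classes of elements of
\[
\pi^{-\nu}\tau L=\pi^{-\nu}\Delta^{\ZZ}G^+\tau K_x.
\]
The Iwasawa decomposition of $\widetilde G_\mu(F_x)$ gives $J\subset G^+\subset U(F_x)\pi^{X_*(T)}J$. Since $J\tau=\tau J$, the first two claims follow from \eqref{eq:Y}. For the last one, choose a path for $\nu=0$ and each of the finitely many relevant pairs of classes in $\Omega_x$, and translate these paths.
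\end{proof}

\section{The forgetful map at the cusp}\label{s:cusp}

\subsection{Preliminaries on Borel reductions}

Write $g\in G(\AA)$ as $ut\kappa$ with $u\in U(\AA)$, $t\in T(\AA)$, $\kappa\in G(\cO)$. For $\beta\in R$, let $\cL_\beta(g)$ be the line bundle with generic fiber $F$ and local lattices $\beta(t_y)\cO_y$. Put $\ell_\beta(g)=\deg\cL_\beta(g)$. This function is left invariant under $T(F)U(\AA)$ and right invariant under $G(\cO)$, and
\[
\ell_\beta(\pi^{-\nu}g)=\ell_\beta(g)+r\langle\beta,\nu\rangle .
\]
Let $G(\AA)^{>n}$ be the set of $g$ with $\ell_\alpha(g)>n_\alpha$ for all simple $\alpha$. The cusp $\Gamma_E^{>n}$ is its image in $\Gamma_E$.

\begin{lemma}\label{l:step}
If $h\in G(\cO_x)\Delta^{\pm1}G(\cO_x)$, then $|\ell_\beta(gh)-\ell_\beta(g)|\le m_\beta r$.
\end{lemma}
\begin{proof}
Write $\kappa_xh=u'\pi^\nu\kappa'$ with $u'\in U(F_x)$ and $\kappa'\in G(\cO_x)$. We need $|\langle\beta,\nu\rangle|\le m_\beta$. Take the irreducible representation of $G$ with extreme weights $W\beta$, with a basis of weight vectors. All its weights $\chi$ satisfy $|\langle\chi,\mu\rangle|\le m_\beta$. So the matrix entries of $u'\pi^\nu$ have valuation at least $-m_\beta$. The diagonal entries include $\pi^{\pm\langle\beta,\nu\rangle}$.
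\end{proof}

Part (i) of the next lemma is the uniqueness of the Harder--Narasimhan reduction in the Borel case. Part (iii) applies it at the midpoint of an edge, which is the source of the factor $1/2$ in \eqref{eq:depth}.

\begin{lemma}\label{l:borel}
Let $g\in G(\AA)$ and $\gamma\in G(F)$. Each of the following implies $\gamma\in B(F)$.
\begin{enumerate}[label=(\roman*)]
\item $\ell_\alpha(g)>0$ and $\ell_\alpha(\gamma g)>0$ for all simple $\alpha$.
\item $\gamma\in gK(D_0)g^{-1}$ for an effective $D_0$, and $2\ell_\beta(g)>-\deg D_0$ for all $\beta\in R^+$.
\item There is $g'\in\gamma gG(\cO)\Delta G(\cO)$ such that $2\ell_\alpha(g)>m_\alpha r$ and $2\ell_\alpha(g')>m_\alpha r$ for all simple $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fg\supset\fb\supset\fu$ be the Lie algebras of $G,B,U$. It suffices to show that $\Ad(\gamma)\fu\subset\fb$ over $F$. Indeed, if $\gamma\in B(F)\dot\sigma B(F)$, this forces $\sigma R^+\subset R^+$ and hence $\sigma=1$.

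Let $\fg_g$ be the vector bundle with generic fiber $\fg\otimes F$ and lattices $\Ad(g_y)(\fg\otimes\cO_y)$. Its subbundle $\fu_g$ is filtered by the $\cL_\beta(g)$, and its quotient $(\fg/\fb)_g$ by the $\cL_\beta(g)^{-1}$, for $\beta\in R^+$. In case (i), $\Ad\gamma$ induces a map $\fu_g\to(\fg/\fb)_{\gamma g}$. In case (ii), $\Ad\gamma-1$ induces a map $\fu_g\to(\fg/\fb)_g(-D_0)$. In both cases every graded piece of the source has larger degree than every graded piece of the target. So the map vanishes, as required.

For (iii), take $f\in F$ with a simple zero at $x$, and write $g'=\gamma g\kappa\mu(f)_x\kappa'$ with $\kappa,\kappa'\in G(\cO)$. The field $F(\sqrt f)$ is the function field of a smooth curve over $k$, also in characteristic $2$. This curve has a single point over $x$, of degree $r$ and with uniformizer $\sqrt f$. Pulling back to it doubles degrees. Over this curve put $g_0=g\kappa\mu(\sqrt f)_x$, so that $\gamma g_0=g'\kappa'^{-1}\mu(\sqrt f)_x^{-1}$. Lemma \ref{l:step} gives
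\[
\ell_\alpha(g_0)\ge2\ell_\alpha(g)-m_\alpha r>0,\qquad
\ell_\alpha(\gamma g_0)\ge2\ell_\alpha(g')-m_\alpha r>0,
\]
where $\ell_\alpha(g)$ and $\ell_\alpha(g')$ are still computed on $X$. Now apply (i) over $F(\sqrt f)$.
\end{proof}

Call $I\subset R^+$ an \emph{ideal} if it contains every root $\beta+\alpha$ with $\beta\in I$ and $\alpha$ simple. Then $U_I=\prod_{\beta\in I}U_\beta$ is a normal subgroup of $B$.

\begin{lemma}\label{l:approx}
If $I$ is an ideal and $\ell_\beta(g)>2g_X-2+\deg D$ for all $\beta\in I$, then
\[
U_I(\AA)=U_I(F)\bigl(U_I(\AA)\cap gK(D)g^{-1}\bigr).
\]
\end{lemma}
\begin{proof}
As $K(D)$ is normal in $G(\cO)$, we may take $g\in B(\AA)$. Let $U_i\subset U_I$ be given by the roots of height at least $i$, and put $C_i=U_i(\AA)\cap gK(D)g^{-1}$. The group $B$ acts on $U_i/U_{i+1}$ through $T$. Hence the quotient of $(U_i/U_{i+1})(\AA)$ by the images of $U_i(F)$ and $C_i$ is the sum of the groups $H^1(X,\cL_\beta(g)(-D))$ over $\beta\in I$ of height $i$. These vanish, so $U_i(\AA)=U_i(F)U_{i+1}(\AA)C_i$. Descending induction gives $U_i(\AA)=U_i(F)C_i$.
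\end{proof}

\subsection{Structure of the cusp}

For $E\in\{D,D_2\}$, put $E'=E-d_x[x]$. Let $\cM_E$ be the graph on $T(F)U(\AA)\backslash G(\AA)/K_E$ with edges $g\to gh_i$, and let $\cM_E^{>n}$ be the image of $G(\AA)^{>n}$. Choose a set $\cT\subset T(\AA)$ of representatives, trivial at $x$, for
\[
T(F)\backslash T(\AA)/T(F_x)T(\cO)=X_*(T)\otimes\Pic(X\setminus x).
\]
Then $|\cT|=(r|\Pic^0(X)(k)|)^{\dim T}$. For $t\in\cT$, let $Y_t^{>n}\subset Y$ consist of the $(\nu,\tau)$ with $\ell_\alpha(t)+r\langle\alpha,\nu\rangle>n_\alpha$ for all simple $\alpha$.

\begin{theorem}\label{t:structure}
If $n_\alpha\ge n_\alpha^0$ for all $\alpha$, there are isomorphisms of graphs
\[
\Gamma_E^{>n}\simeq\cM_E^{>n}\simeq\bigsqcup_{t\in\cT}T(k)\backslash\bigl(\Omega_{E'}\times Y_t^{>n}\bigr)
\simeq\bigsqcup_{t\in\cT}\ \bigsqcup_{\tau\in T(k)\backslash\Omega_{E'}}T_{E'}(\tau)\backslash Y_t^{>n}.
\]
Edges do not change the $\Omega_{E'}$-coordinate, and $p$ is induced by the projection $\Omega_{D'}\to\Omega_{D_2'}$.
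\end{theorem}
\begin{proof}
Let $g,g'\in G(\AA)^{>n}$, and let $h$ be either $1$ or one of the $h_i$. Then
\[
g'\in G(F)ghK_E\iff g'\in B(F)ghK_E\iff gh\in T(F)U(\AA)g'K_E.
\]
The first equivalence is Lemma \ref{l:borel}(i) for $h=1$. For $h=h_i$, it is Lemma \ref{l:borel}(iii), since an integer larger than $\lfloor m_\alpha r/2\rfloor$ is larger than $m_\alpha r/2$. The second equivalence holds because $U(\AA)g'K_E=U(F)g'K_E$ by Lemma \ref{l:approx}. The case $h=1$ identifies the vertices of $\Gamma_E^{>n}$ and $\cM_E^{>n}$, and the cases $h=h_i$ identify the numbers of edges.

Every vertex of $\cM_E$ is represented by some $t\pi^{-\nu}\tau$ with $t\in\cT$ and $\tau\in G(\cO)$. Suppose that $t'\pi^{-\nu'}\tau'\in sU(\AA)t\pi^{-\nu}\tau K_E$ with $s\in T(F)$. Then $t=t'$, and $s$ is a unit outside $x$, so $s\in T(k)$. It follows that $\nu=\nu'$ and that $\tau'=s\tau$ in $\Omega_E=\Omega_{E'}\times\Omega_x$. Since the $h_i$ only affect the component at $x$, we obtain
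\begin{equation}\label{eq:model}
\cM_E\simeq\bigsqcup_{t\in\cT}T(k)\backslash(\Omega_{E'}\times Y).
\end{equation}
The remaining claims follow at once.
\end{proof}

\subsection{The covering criterion and the monodromy}

Assume that $n_\alpha\ge n^0_\alpha$ for all $\alpha$. Each vertex of $\Gamma_D^{>n}$ then has the form $[a\tau]$ with $a\in T(\AA)\cap G(\AA)^{>n}$ and $\tau\in G(\cO)$. Let $s\in T(k)$ act by
\[
s\cdot[a\tau]=[as_{D_1}\tau],
\]
where $s_{D_1}$ equals $s$ on $\supp D_1$ and $1$ elsewhere. This is a well-defined automorphism, being a left translation of $\cM_D$.

Let $\hT_E(\tau)$ be defined like $T_E(\tau)$, but with $K_x$ replaced by $JK_x$. Put
\[
M(\tau)=\hT_{D_2}(\tau)\big/\hT_D(\tau)\,T_{D_2}(\tau).
\]

\begin{theorem}\label{t:main}
For any ramification and any $\mu$, the map $p:\Gamma_D^{>n}\to\Gamma_{D_2}^{>n}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
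\item It is a covering if and only if
\[
[T_{D_2}(\tau j):T_D(\tau j)]=[T_{D_2}(\tau):T_D(\tau)]\qquad\text{for all }\tau\in G(\cO),\ j\in J.
\]
\item Let $v=[a\tau]$, and let $C$ be its component in $\Gamma_D^{>n}$. The orbit $\hT_{D_2}(\tau)\cdot v$ is an $M(\tau)$-torsor, and
\[
C\cap p^{-1}(p(v))\subset\hT_{D_2}(\tau)\cdot v.
\]
Equality holds if $\ell_\alpha(a)>n_\alpha+c_0$ for all $\alpha$. If, in addition, $T_{D_2}(\tau j)=T_{D_2}(\tau)$ for all $j\in J$, then $C\to p(C)$ is a Galois covering with group $M(\tau)$.
\item It is a disjoint covering if and only if $M(\tau)=1$ for all $\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $t\in\cT$ and the components of $\tau$ away from $x$. Put $S=T_{D_2'}(\tau)$ and $S'=T_{D'}(\tau)\subset S$. By Theorem \ref{t:structure}, $\Gamma_D^{>n}$ is a disjoint union of subgraphs on which $p$ is the map
\begin{equation}\label{eq:piece}
S'\backslash Y_t^{>n}\longrightarrow S\backslash Y_t^{>n}.
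\end{equation}
This is the quotient by the abelian group $S/S'$. The action of $s\in S$ defined above is induced by the action of $s^{-1}$ on $Y$, since $s$ fixes the $\Omega_{D_2'}$-coordinate and we divide by the diagonal action of $T(k)$.

The stabilizers of $(\nu,\tau_x)\in Y$ in $S$ and $S'$ are $T_{D_2}(\tau)$ and $T_D(\tau)$. So the corresponding vertex of the source of \eqref{eq:piece} has stabilizer $S'T_{D_2}(\tau)$ in $S$, and its orbit has size
\[
[S:S']\big/[T_{D_2}(\tau):T_D(\tau)].
\]

\textit{(i).} By Lemma \ref{l:quotient}, the map \eqref{eq:piece} is a covering if and only if $[T_{D_2}(\tau):T_D(\tau)]$ is constant on each component of $Y_t^{>n}$. We apply Proposition \ref{p:components}. On a component, $\tau_x$ stays in one double coset $U(\cO_x)\tau_xJK_x$, so the stated condition is sufficient. For sufficiently dominant $\nu$, the vertices $(\nu,\tau_x)$ and $(\nu,\tau_xj)$ are joined inside $Y_t^{>n}$, so it is necessary.

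\textit{(ii).} We may take $a=t\pi^{-\nu}$, as multiplying $\tau$ on the left by $T(\cO)$ changes none of the groups. A vertex of the fiber lies in $C$ if and only if it is the class of some $(\nu,s\tau_x)$, $s\in S$, which is joined to $(\nu,\tau_x)$ in $Y_t^{>n}$. By Proposition \ref{p:components}, this requires $s\tau_x\in U(\cO_x)\tau_xJK_x$, that is, $s\in\hT_{D_2}(\tau)$. The same proposition gives the converse when $\ell_\alpha(a)>n_\alpha+c_0$. Since $T_{D_2}(\tau)\subset\hT_{D_2}(\tau)$, the stabilizer of $v$ in $\hT_{D_2}(\tau)$ is
\[
\hT_{D_2}(\tau)\cap S'T_{D_2}(\tau)=\bigl(\hT_{D_2}(\tau)\cap S'\bigr)T_{D_2}(\tau)=\hT_D(\tau)T_{D_2}(\tau).
\]
In the case of equality, the stabilizer of $C$ in $S$ is $S'\hT_{D_2}(\tau)$. Under the additional assumption, every vertex of $C$ has the same stabilizer $S'T_{D_2}(\tau)$. The quotient of these two groups is $M(\tau)$, and it acts freely on $C$. Lemma \ref{l:quotient} identifies $p(C)$ with $M(\tau)\backslash C$.

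\textit{(iii).} If all $M(\tau)$ are trivial, then by (ii) the stabilizer of each component acts trivially on it, and Lemma \ref{l:quotient} applies. Conversely, there are arbitrarily deep vertices of every type. If $p$ is injective on their components, then (ii) gives $M(\tau)=1$.
\end{proof}

Suppose that $R_\mu=R$. The group $G(\cO_x)$ is generated by $T(\cO_x)$ and the root groups, so $G(\cO_x)=T(\cO_x)J$. Hence invariance of the index under $J$ means independence of $\tau_x$. Moreover, $JK_x$ is normal in $G(\cO_x)$ and contains $U(\cO_x)$, so $\hT_E(\tau)=T_{E'}(\tau)\cap T^+$. This proves Theorem \ref{t:intro}.

\begin{corollary}\
\begin{enumerate}[label=(\roman*)]
\item If $K_x$ contains the preimage of $B(k_x)$, for instance if $x\notin\supp D$, then $p:\Gamma_D^{>n}\to\Gamma_{D_2}^{>n}$ is a disjoint covering.
\item Fix the ramification at $D_2$. The map $p$ is a covering in the cusp for all $D_1$ and all ramifications at $D_1$ if and only if $T_{D_2}(\tau j)=T_{D_2}(\tau)$ for all $\tau$ and all $j\in J$.
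\end{enumerate}
\end{corollary}
\begin{proof}
In (i), every class in $\Omega_x$ is represented by some $\dot\sigma$, so it is fixed by $T(k)$. Thus $T_{D_2}(\tau)=T_{D_2'}(\tau)$ and $M(\tau)=1$.

The condition in (ii) is sufficient because $T_D(\tau j)=T_{D_1}(\tau)\cap T_{D_2}(\tau j)$. For necessity, fix $\tau$, take a point $y\ne x$ outside $\supp D_2$, and set $\tau_y=1$, $D_1=[y]$, $H^y=T_{D_2}(\tau)$. Then $T_{D_1}(\tau)=T_{D_2}(\tau)$, so the index at $\tau$ is $1$. The index at $\tau j$ must also be $1$, which means $T_{D_2}(\tau j)\subset T_{D_2}(\tau)$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{example}[A non-regular covering]\label{ex:mirabolic}
Let $G=\GL_2$, $q>2$, $D_2=[x]$, $H^x=\smat{*}{*}{0}{1}$, $D_1=[y]$ and $H^y=1$. On the two Bruhat cells, $T_{D_2}(\tau)$ equals $k^\times\times1$ and $1\times k^\times$. So the ramification is not regular at $D_2$. The index is always $q-1$, and $p$ is a covering in the cusp.
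\end{example}

\begin{example}[Principal level]\label{ex:principal}
Let $\supp D_2=\{x\}$, $D_1\ne0$, all $H^y=1$, and $R_\mu=R$. The bound of \cite{KZ26b} for the monodromy is $T(k)$, and the exact group is $T^+$. It equals $T(k)$ for semisimple simply connected $G$. For a general linear group, it is the subgroup of determinant $1$. For $\PGL_2$, it is $k^\times\cap(k_x^\times)^2$, which is a proper subgroup exactly when $q$ and $\deg x$ are both odd.
\end{example}

\subsection{Optimality of the depth}

\begin{theorem}\label{t:sharp}
Assume that the simple roots are part of a basis of $X^*(T)$ and that $D_1\ne0$. Suppose that $0\le n_\alpha<n^0_\alpha$ for some simple root $\alpha$ with $m_\alpha>0$. Then there is a ramification over $D$, regular at $D_2$ and $D_2'$, for which $p:\Gamma_D^{>n}\to\Gamma_{D_2}^{>n}$ is not a covering.
\end{theorem}
\begin{proof}
By the assumption on the roots, we can prescribe the line bundles of $t\in T(\AA)$ at the simple roots arbitrarily. Recall that $X$ has line bundles of every degree. We take $\ell_\alpha(t)=n_\alpha^0\ge1$ and make the degrees at the other simple roots very large. Then $\ell_\beta(t)$ is very large for every positive root $\beta\ne\alpha$. In both cases below, we find an edge $[g]\to v$ of $\Gamma_D^{>n}$ such that $e([g])<e(v)$ and $e\le e(v)$ on the whole fiber of $[g]$. This contradicts \eqref{eq:weights}.

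{\bfseries Case $n^0_\alpha=2g_X-2+\deg D$.} Take all $H^y=1$ and $\cL_\alpha(t)\simeq\omega_X(D)$. Since $K(D)$ and $K(D_2)$ are normal in $G(\cO)$, the function $e$ depends only on the underlying bundle. Choose $\sigma\in W$ with $\langle\alpha,\sigma\mu\rangle=-m_\alpha$, and put $g=t\dot\sigma_x$ and $v=[g\Delta]$. We have $g\Delta=t'\dot\sigma_x$ with $t'=t\pi^{\sigma\mu}$ and $\ell_\alpha(t')=n_\alpha^0+m_\alpha r$.

For $a\in\{t,t'\}$, the group $G(F)\cap aK(E)a^{-1}$ lies in $B(F)$ by Lemma \ref{l:borel}(i). So its order is
\[
|T(F)\cap K(E)|\prod_{\beta\in R^+}|H^0(X,\cL_\beta(a)(-E))|.
\]
By Riemann--Roch, $h^0(\cL_\beta(a)(-D_2))-h^0(\cL_\beta(a)(-D))$ equals $\deg D_1$, except for $(a,\beta)=(t,\alpha)$, where it equals $\deg D_1-1$. Hence $e(v)=q\,e([g])$.

{\bfseries Case $n^0_\alpha=\lfloor m_\alpha r/2\rfloor>2g_X-2+\deg D$.} Take $H^y=B(\cO_y/\pi_y^{d_y})$ on $D_1$ and $H^y=G(\cO_y/\pi_y^{d_y})$ on $D_2$. Choose $\sigma$ with $\langle\alpha,\sigma\mu\rangle=m_\alpha$, and let $\sigma_0\in W$ be the longest element. Put $g=t\tau$, where $\tau$ equals $\dot\sigma$ at $x$, equals $\dot\sigma_\alpha^{-1}\dot\sigma_0$ on $\supp D_1$, and equals $1$ elsewhere. Then
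\[
v:=[g\Delta]=[\dot\sigma_\alpha g\Delta]=[t'\dot\sigma_\alpha\tau],\qquad t'=\sigma_\alpha(t\pi^{\sigma\mu}).
\]
Here $\ell_\alpha(t')=m_\alpha r-n_\alpha^0\ge n^0_\alpha$. The other $\ell_\beta(t')$ are very large, as $\sigma_\alpha$ permutes $R^+\setminus\{\alpha\}$. So $v\in\Gamma_D^{>n}$.

For $a\in\{t,t'\}$ and $\tau'\in G(\cO)$, the number $e([a\tau'])$ is the size of the orbit of $\tau'$ in $G(\cO_{D_1})/B(\cO_{D_1})$ under $a^{-1}G(F)a\cap G(\cO)$. By Lemmas \ref{l:borel}(i) and \ref{l:approx}, this group acts through a subgroup of $B(\cO_{D_1})$ containing $U(\cO_{D_1})$. Thus the big cell is one orbit, of size $|U(\cO_{D_1})|$. Every other orbit lies in the preimage of a smaller product of Bruhat cells over the residue fields, so it is smaller. Over $D_1$, the element $\dot\sigma_\alpha\tau$ lies in the big cell and $\tau$ does not. This gives the required inequalities.
\end{proof}

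\subsection{Outside the cusp}

Put $m=\max_\beta m_\beta$, let $\eta$ be the largest height of a root, and set $c=2mr+6g_X\eta$.

\begin{theorem}\label{t:walls}
Assume that $K_{D_2}\subset K(D_0)$ for a divisor $0<D_0\le D_2$. Let $g\in G(\AA)$ satisfy $\ell_\alpha(g)\ge-2g_X$ for all simple $\alpha$, and $\ell_\beta(g)\notin[\deg D_0-c,\deg D+c]$ for all $\beta\in R^+$. Then $p:\Gamma_D\to\Gamma_{D_2}$ is unbranched at $[g]$.
\end{theorem}
\begin{proof}
Let $I=\{\beta\in R^+:\ell_\beta(g)>\deg D+c\}$. Adding a simple root to $\beta$ lowers $\ell_\beta(g)$ by at most $2g_X\le c$, so $I$ is an ideal. Let $g'$ be either $g$ or $gh^{-1}$ with $h\in K_x\Delta K_x$. By Lemma \ref{l:weights}, it suffices to show that $e([g'])$ is the same for all these $g'$.

Lemma \ref{l:step} gives
\[
\ell_\beta(g')>2g_X+\deg D\quad(\beta\in I),\qquad \ell_\beta(g')<\deg D_0\quad(\beta\in R^+\setminus I).
\]
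We also have $2\ell_\beta(g')>-\deg D_0$ for all $\beta\in R^+$. This is clear for $\beta\in I$. For $\beta\notin I$, we have $\deg D_0>\ell_\beta(g)+c$ and $\ell_\beta(g)\ge-2g_X\eta$, so
\[
2\ell_\beta(g')+\deg D_0>3\ell_\beta(g)-2mr+c\ge0.
\]

We claim that $\Lambda=G(F)\cap g'K_{D_2}g'^{-1}$ lies in $U_I(F)$. Let $\gamma\in\Lambda$. By Lemma \ref{l:borel}(ii), $\gamma\in B(F)$. Writing $g'\in bG(\cO)$ with $b\in B(\AA)$, we have $b^{-1}\gamma b\in K(D_0)$. So the torus part of $\gamma$ lies in $T(F)\cap K(D_0)=1$. If $\gamma\notin U_I(F)$, take a root $\beta\notin I$ of least height at which the image of $\gamma$ in $U/U_I$ has a nonzero coordinate. Conjugation by $b^{-1}$ divides this coordinate by $\beta(b)$, so it is a nonzero section of $\cL_\beta(g')(-D_0)$. This bundle has negative degree, and the claim follows.

Put $C_E=U_I(\AA)\cap g'K_Eg'^{-1}$. Then $\Lambda=U_I(F)\cap C_{D_2}$, and Lemma \ref{l:approx} gives $C_{D_2}=\Lambda C_D$. Therefore
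\[
e([g'])=[\Lambda:\Lambda\cap C_D]=[C_{D_2}:C_D].
\]
This is a product of local indices at the points of $D_1$, where $g'$ agrees with $g$.
\end{proof}

\section{Spaces of eigenforms for $\PGL_2$}\label{s:pgl2}

Let $G=\PGL_2$ and $\Delta=\smat{\pi^m}{0}{0}{1}$ with $m\ge1$. Write $\Gamma=\Gamma_D$, $\cM=\cM_D$ and $n=n^0$. The complement of $\Gamma^{>n}$ is finite, since only finitely many $\PGL_2$-bundles have bounded instability. On either graph, the Hecke operator on functions and its transpose on formal sums of vertices are
\[
(\Phi f)(v)=\sum_wN(v,w)f(w),\qquad\Psi v=\sum_wN(v,w)\,w.
\]

By \eqref{eq:Y} and \eqref{eq:model}, the vertices of $\cM$ are triples $(t,\nu,\omega)$ with $t\in\cT$, $\nu\in\ZZ$ and $\omega\in T(k)\backslash\Omega_D$. Put $b=|T(k)\backslash\Omega_D|$, and define a $b\times b$ matrix, independent of $t$, by
\[
A(z)_{\omega'\omega}=\sum_{\nu\in\ZZ}N\bigl((t,0,\omega),(t,\nu,\omega')\bigr)z^\nu.
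\]
The finite formal sums of vertices of $\cM$ form $|\cT|$ copies of $\CC[z^{\pm1}]^b$, and $\Psi$ acts on each copy by $A(z)$. Put $P_\lambda(z)=\det(A(z)-\lambda)$. If $P_\lambda\ne0$, let $\delta(\lambda)$ be its highest exponent.

The constant term of a function $f$ on $\Gamma$ is the function on $\cM$ given by
\[
f_U(g)=\int_{U(F)\backslash U(\AA)}f(ug)\,du,
\]
where the measure has total mass $1$. Let $\cA_0=\{f:f_U=0\}$. By Lemma \ref{l:approx}, $f_U=f$ on $\cM^{>n}\simeq\Gamma^{>n}$. So $\cA_0$ is a finite-dimensional space of finitely supported functions.

\begin{theorem}\label{t:eigen}
Let $\lambda\in\CC$. If $P_\lambda=0$, the $\lambda$-eigenspace of $\Phi$ on $\CC^\Gamma$ is infinite-dimensional. Otherwise, for all $l\ge1$,
\[
\dim\ker(\Phi-\lambda)^l=l\,r\,|\Pic^0(X)(k)|\,\delta(\lambda)+\dim\ker\bigl((\Phi-\lambda)^l|_{\cA_0}\bigr).
\]
\end{theorem}
\begin{proof}
On finitely supported functions on $\cM$, the operator $\Phi$ acts by the transpose of $A(z^{-1})$. If $P_\lambda=0$, it therefore has a nonzero finitely supported $\lambda$-eigenfunction. By Lemma \ref{l:step} and Theorem \ref{t:structure}, the translates of this function far into the cusp are eigenfunctions on $\Gamma$. Infinitely many of them have disjoint supports. Assume from now on that $P_\lambda\ne0$.

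{\bfseries The index.} Let $V$ be the space of finite formal sums of vertices of $\Gamma$. Then $\ker(\Phi-\lambda)^l$ is dual to the cokernel of $(\Psi-\lambda)^l$ on $V$. For a linear map with finite-dimensional kernel and cokernel, call $\dim\coker-\dim\ker$ its index. The index is additive under composition and unchanged by perturbations of finite rank.

By Theorem \ref{t:structure}, $V$ is the direct sum of a finite-dimensional space and $|\cT|$ copies of $\CC[z]^b$. Up to finite rank, $\Psi-\lambda$ acts on each copy by multiplying by $A(z)-\lambda$ and discarding the negative powers of $z$. By Lemma \ref{l:step}, $z^m(A(z)-\lambda)$ is a polynomial matrix. Multiplication by it is injective on $\CC[z]^b$, with cokernel of dimension $mb+\delta(\lambda)$, the degree of its determinant. Multiplying by $z^{-m}$ and discarding negative powers has index $-mb$. Hence $\Psi-\lambda$ has index $|\cT|\delta(\lambda)$, and
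\begin{equation}\label{eq:index}
\dim\ker(\Phi-\lambda)^l=l\,|\cT|\,\delta(\lambda)+\dim\ker\bigl((\Psi-\lambda)^l|_V\bigr).
\end{equation}

{\bfseries The kernel.} The groups $G(F)$ and $T(F)U(\AA)$ are unimodular, the latter by the product formula. So the quotients of $G(\AA)$ by them carry invariant measures. These give each vertex $v$ of $\Gamma$ or $\cM$ a positive volume $\operatorname{vol}(v)$. For the bilinear form $\sum_v f(v)f'(v)\operatorname{vol}(v)$, the adjoint of $\Phi$ is the Hecke operator $\Phi^*$ of $K_x\Delta^{-1}K_x$. Equivalently, on both graphs the map
\[
\iota(f)=\sum_vf(v)\operatorname{vol}(v)\,v
\]
intertwines $\Phi^*$ with $\Psi$. The constant term commutes with $\Phi$ and $\Phi^*$.

Let $f$ be a finitely supported function on $\Gamma$ with $(\Phi^*-\lambda)^lf=0$. Then $f_U(t,\nu,\omega)=0$ for large $\nu$. So $\iota(f_U)$ consists of $|\cT|$ vectors over the field $\CC((z^{-1}))$, each killed by $(A(z)-\lambda)^l$. This matrix is invertible over that field, and hence $f\in\cA_0$.

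The last term of \eqref{eq:index} is therefore $\dim\ker((\Phi^*-\lambda)^l|_{\cA_0})$. The space $\cA_0$ is stable under complex conjugation, so the bilinear form is nondegenerate on it. Thus $\Phi^*|_{\cA_0}$ is the transpose of $\Phi|_{\cA_0}$, and we may replace $\Phi^*$ by $\Phi$ in this dimension.
\end{proof}

\begin{corollary}\label{c:explicit}
The formula of Theorem \ref{t:eigen} holds with the following values of $\delta(\lambda)$.
\begin{enumerate}[label=(\roman*)]
\item If $x\notin\supp D$, then $\delta(\lambda)=m\,|T(k)\backslash\Omega_D|$ for every $\lambda\in\CC$.
\item Suppose that $K_x=K^+K^0K^-$ with $K^+=\smat{1}{\pi^a\cO_x}{0}{1}$, $K^0\subset T(\cO_x)$ and $K^-=\smat{1}{0}{\pi^{a'}\cO_x}{1}$. This includes the levels given by $1,T,U,B$ and their opposites, for all $d_x\ge1$. Then for every $\lambda\ne0$,
\[
\delta(\lambda)=mb_0,\qquad b_0=\bigl|T(k)\backslash\bigl(T(\cO_x)/K^0\times\Omega_{D'}\bigr)\bigr|.
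\]
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\dot\sigma=\smat0110$. In case (i), $\Omega_x$ is a point, so $A(z)$ is scalar. Its highest exponent is $m$, by Lemma \ref{l:step} and the identity $\dot\sigma\Delta=\Delta^{-1}\dot\sigma$.

In case (ii), we have $\Delta^{-1}K^0K^-\Delta\subset K_x$. So the $h_i$ can be taken to be $\smat{1}{\xi}{0}{1}\Delta$ with $\xi\in\pi^a\cO_x/\pi^{a+m}\cO_x$. Identify $B(F_x)\backslash G(F_x)$ with $\mathbb P^1(F_x)$ by $g\mapsto\zeta=g_{22}/g_{21}$. These elements act by $\zeta\mapsto\pi^{-m}(\zeta+\xi)$. Each vertex of $Y$ determines a $K_x$-orbit in $\mathbb P^1(F_x)$, and the orbit of $0$ is $\pi^a\cO_x$.

Call a vertex \emph{rising} if its orbit is that of $0$, and \emph{falling} if its orbit is that of $\infty$. The rising classes in $\Omega_x$ form a $T(\cO_x)$-set isomorphic to $T(\cO_x)/K^0$, and so do the falling ones.

A rising vertex is represented by $t\dot\sigma$ with $t\in T(F_x)$. Only its edge with $\xi=0$ ends at a rising vertex, namely at $\Delta^{-1}t\dot\sigma$. A falling vertex is represented by some $t\in T(F_x)$, and all its $q^{rm}$ edges end at $\Delta t$. Finally, if $\zeta\notin\pi^a\cO_x$ and $\zeta\ne\infty$, every step lowers the valuation of $\zeta$ by $m$. So directed paths from such a vertex never reach a rising vertex. All sufficiently long ones end at a falling vertex, as the orbit of $\infty$ is open.

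Thus $A(z)$ is block triangular. Its diagonal blocks are the scalar $z^m$ of size $b_0$, a nilpotent matrix, and the scalar $q^{rm}z^{-m}$ of size $b_0$. We conclude that
\[
P_\lambda(z)=(z^m-\lambda)^{b_0}\,(-\lambda)^{b-2b_0}\,(q^{rm}z^{-m}-\lambda)^{b_0},
\]
whose highest exponent is $mb_0$ for $\lambda\ne0$.
\end{proof}

\end{document}
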